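\documentclass[aps,prx,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fastest causal wavefunction collapse under a bounded non-Hermitian disturbance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hermitian term in the Schr\"odinger equation can collapse a superposition, but in general it violates Born's rule and allows faster-than-light signals. We construct a disturbance of bounded strength $\Gamma$ that collapses any state onto one of $N$ outcomes, with exact Born probabilities and no signalling at any time. We then determine how fast such a causal collapse can be, allowing arbitrary randomness, memory and state dependence. For a balanced Stern-Gerlach experiment, the shortest time needed to display the outcome with error $\eps$ is exactly $\Gamma^{-1}\ln(1/2\eps)$. This is asymptotically twice the time taken by plain amplification. For $N$ outcomes and a pointer that records the state, the shortest time is, to leading order, $\Gamma^{-1}\ln(N/\eps)$ if $N\le1/\eps$, and $(2\Gamma)^{-1}[\sqrt{\ln N}+\sqrt{\ln(1/\eps)}]^2$ otherwise. We also obtain a sharp lower bound on the interference visibility during the collapse.
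\end{abstract}

\maketitle

\textbf{Introduction}. Quantum mechanics describes an isolated system by a differential equation and a measurement by a projection. The projection has no duration and no dependence on how strongly the apparatus acts. Mart\'inez Romeral, Foa Torres and Roche \cite{MR} proposed to replace it by a non-Hermitian term in the Hamiltonian. In their simulations of a Stern-Gerlach experiment, a Hatano-Nelson region or a local gain amplifies one beam, and the fitted time-to-collapse decreases with the strength of the disturbance. Related schemes appear in Refs.~\cite{Singh,Loop}.

The winning beam in Ref.~\cite{MR} is chosen by the apparatus parameters. Born's rule is therefore left open, and acting on one member of an entangled pair would send a signal to the other. This raises three questions: (i) \textit{can a disturbance of finite strength give Born's rule without signalling at any stage?} (ii) \textit{what is then the shortest time-to-collapse?} (iii) \textit{how does this time depend on the number of outcomes?}

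Several partial answers to (i) are known. A random generator that ignores the state cannot give Born's rule \cite{Mertens21}. Nonlinear models can give the correct final statistics \cite{BohmBub,Mertens22,RL,KC}. However, the correlated-noise models examined by Mukherjee \textit{et al.} signal during the transient, except in the white-noise limit \cite{Witness,MvW,Lenstra}. The standard collapse models do not signal, but they use jumps \cite{GRW}, white noise \cite{Gisin84,GPR} or Gaussian coloured noise \cite{AB}, so their strength is not bounded. Gambetta and Wiseman, and Tilloy and Wiseman, showed that the Gaussian models are Bohmian conditional wavefunctions \cite{GW,TW}, and we borrow this idea below. As for (ii) and (iii), speed limits are known for non-Hermitian evolution \cite{Uzdin} and for unitary models of measurement \cite{Strasberg,Shettell}. They do not address the delay imposed by the absence of signalling.

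Here we answer (i) with an explicit set of bounded gains, one for each beam. We answer (ii) exactly for two outcomes. We answer (iii) to leading order, uniformly in the number of outcomes and the error, for pointers that record the state. The lower bounds hold for any form of the disturbance, including non-reciprocal hopping and loops around exceptional points.

\medskip
\textbf{Non-Hermitian Hamiltonian}. We consider a particle on a finite lattice, with
\begin{equation}\label{H}
\hat{\cal H}(t)=\hat{\cal H}_0(t)+i\hbar\hat A(t),\qquad
\lambda_{\max}(\hat A(t))-\lambda_{\min}(\hat A(t))\le\Gamma .
\end{equation}
Both $\hat{\cal H}_0$ and $\hat A$ are Hermitian and locally integrable in time. They act on the orbital state, and not on the spin or on a distant partner. The state $\ket{\Psi_t}$ follows the Schr\"odinger equation and is renormalized. A multiple of the identity in $\hat A$ has no effect, which is why the strength $\Gamma$ is measured by the spread of the eigenvalues. For Hatano-Nelson hoppings $\gamma_0e^{\pm g}$ along one axis, each row of $\hat A$ has at most two nonzero entries, of modulus $|\gamma_0\sinh g|/\hbar$. One can then take $\Gamma=4|\gamma_0|\sinh(\max|g|)/\hbar$.

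A \textit{model} assigns to each initial state a probability law for the history of $\hat{\cal H}(t)$ and of a classical pointer $R_t$. This law may depend on the state in any way. The pointer is read once, at a chosen time $t$, and a function $o$ of $R_t$ is displayed as the outcome.

We call a model \textit{causal} if, for each $t$ and each set $B$ of readings,
\begin{equation}\label{causal}
\ket{\Psi_0}\!\bra{\Psi_0}\;\longmapsto\;\E\big[\mathbf 1_{R_t\in B}\ket{\Psi_t}\!\bra{\Psi_t}\big]
\quad\text{extends to a linear map.}
\end{equation}
This is Gisin's no-signalling criterion \cite{Gisin89}, applied to the particle together with the pointer. If it failed, two ensembles with the same density matrix could be told apart, and a distant observer can choose which of the two is prepared.

The beam splitter prepares
\begin{equation}\label{state}
\ket{\Psi_0}=\sum_{j=1}^Nc_j\ket{\psi_j}\otimes\ket{j},\qquad p_j=|c_j|^2,
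\end{equation}
with orthonormal wavepackets $\psi_j$ and spin labels $j$. Let $p_j(t)$ be the weight of label $j$ in $\ket{\Psi_t}$. We say that the pointer is \textit{recording} if, for each initial state and each $t$, the weights $p_j(t)$ are functions of $R_t$. This holds, for instance, when the gain accumulated on each beam can be read from the apparatus. We assume it only where stated.

Two consequences of these definitions will be used throughout. First, the squared norm of each unnormalized branch has logarithmic derivative between $2\lambda_{\min}$ and $2\lambda_{\max}$. Empty branches stay empty, and the others obey
\begin{equation}\label{speed}
\Big|\frac{d}{dt}\ln\frac{p_j(t)}{p_k(t)}\Big|\le2\Gamma,\qquad
\Big|\frac{d}{dt}\ln p_j(t)\Big|\le2\Gamma .
\end{equation}
Second, in a causal model $\E[\mathbf 1_{R_t\in B}\,p_j(t)]$ is a nonnegative Hermitian form in $c$ that vanishes when $c_j=0$. Such a form is a multiple of $|c_j|^2$, so
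\begin{equation}\label{born}
\E\big[\mathbf 1_{R_t\in B}\,p_j(t)\big]=p_j\,P_j^t(B),
\end{equation}
where $P_j^t$ is the law of $R_t$ when only beam $j$ is occupied. In particular $\E\,p_j(t)=p_j$, and $R_t$ has law $\sum_jp_jP_j^t$.

The \textit{error} is the mean weight left outside the displayed beam,
\begin{equation}\label{err}
\eps(t)=1-\E\,p_o(t)=\sum_jp_j\,P_j^t(o\ne j),
\end{equation}
where the second form holds for causal models. The \textit{time-to-collapse} $\tau(N,\eps)$ is the infimum of the times at which some causal model has error at most $\eps<1/2$ on the balanced state $p_j=1/N$. Restricting to recording pointers defines $\tau_{\rm rec}\ge\tau$.

If causality is ignored, the only limit is Eq.~\eqref{speed}, which gives $p_j(t)/[1-p_j(t)]\le e^{2\Gamma t}/(N-1)$. A constant gain on one beam attains it. This produces a logistic curve of the kind fitted in Ref.~\cite{MR}, and the time
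\begin{equation}\label{tau0}
\tau_0=\frac1{2\Gamma}\ln\frac{(N-1)(1-\eps)}{\eps}.
\end{equation}

\medskip
\textbf{Wavefunction collapse}. Let $\hat\Pi_j$ be orthogonal projectors on the beams, with $\hat\Pi_j\psi_j=\psi_j$ and $\sum_j\hat\Pi_j=1$. We fix $\hat{\cal H}_0$, work in its interaction picture, and take a \textit{pure gain}, $\hat A=\sum_ja_j(t)\hat\Pi_j$. The projectors thus move with the beams. They are fixed regions of the lattice when the arms are decoupled.

Each beam is given a real coordinate $q_j$, and $R_t=(q_1,\dots,q_N)$. The dynamics is
\begin{equation}\label{model}
\dot q_j=2\Gamma p_j(t),\qquad
a_j(t)=\begin{cases}0,&q_j<0,\\ \Gamma p_j(t),&0\le q_j\le2\Gamma t,\\ \Gamma,&q_j>2\Gamma t,\end{cases}
\end{equation}
with $p_j(t)=\bra{\Psi_t}\hat\Pi_j\ket{\Psi_t}$. The gains lie in $[0,\Gamma]$, so Eq.~\eqref{H} holds. The only randomness is in the initial coordinates. They are independent of each other and of the quantum state, with density
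\begin{equation}\label{lap}
f_\beta(q)=\alpha\beta\begin{cases}e^{-\alpha q},&q\ge0,\\ e^{\beta q},&q<0,\end{cases}
\qquad 0<\beta\le\tfrac12,\quad\alpha=1-\beta .
\end{equation}
The displayed outcome is the index of the largest coordinate.

\textit{Result 1. This model is causal and recording. For every initial state, entangled or not, the weights converge almost surely to those of a single beam, which is beam $j$ with probability $p_j$. Moreover,}
\begin{equation}\label{upper}
\eps(t)\le(1+m)e^{-m}\qquad\text{for}\qquad 2\Gamma t=\frac{\ln N}{\alpha}+\frac m\beta,\quad m\ge0 .
\end{equation}

To prove this we use the conditional wavefunction of a von Neumann pointer, as in Refs.~\cite{GW,TW}, with exponential tails in place of Gaussian ones. Let $f$ be a probability density on $\mathbb R^d$ with $\ln f$ Lipschitz, and let $v_1,\dots,v_N\in\mathbb R^d$. Define
\begin{equation}\label{M}
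\hat M_t(q)=\sum_j\sqrt{f(q-v_jt)}\,\hat\Pi_j,\qquad
\varrho(q,t)=\|\hat M_t(q)\Psi_0\|^2=\sum_jp_jf(q-v_jt).
\end{equation}
Draw $q(0)$ from $f$, and set
\begin{equation}\label{flow}
\dot q=u(q,t)=\frac{\sum_jv_j\,p_jf(q-v_jt)}{\varrho(q,t)},\qquad
\ket{\Psi_t}=\frac{\hat M_t(q(t))\ket{\Psi_0}}{\sqrt{\varrho(q(t),t)}} .
\end{equation}
Then $\dot q=\sum_jv_jp_j(t)$. The state solves the renormalized Schr\"odinger equation with gains $a_j=\frac12\frac d{dt}\ln f(q(t)-v_jt)$, to which any common term may be added.

The field $u$ is bounded and Lipschitz because $\ln f$ is Lipschitz. Differentiating Eq.~\eqref{M} gives $\partial_t\varrho+\nabla\cdot(\varrho u)=0$. For a bounded Lipschitz field, a continuous family of probability measures solving this equation is the image of its initial value under the flow \cite{AGS}. Hence $q(t)$ has density $\varrho(\cdot,t)$. This density cancels the normalization of the state:
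\begin{equation}\label{instr}
\E\big[\mathbf 1_{q(t)\in B}\ket{\Psi_t}\!\bra{\Psi_t}\big]=\int_B\hat M_t(q)\ket{\Psi_0}\!\bra{\Psi_0}\hat M_t(q)\,dq .
\end{equation}
The right side is linear, so the model is causal. Since $\int\hat M_t^2\,dq=1$, the mean state of any distant partner is unchanged. The pointer is recording by Eq.~\eqref{flow}.

Now take $f(q)=\prod_kf_\beta(q_k)$, and let $v_j$ be $2\Gamma$ times the $j$th unit vector. Write $[q]_a^b$ for $q$ clipped to the interval $[a,b]$. Equation \eqref{lap} gives
\[
\ln f(q-v_jt)=\ln f(q)-2\beta\Gamma t+[q_j]_0^{2\Gamma t}.
\]
The first two terms are common to all beams. Half the time derivative of the last is the gain in Eq.~\eqref{model}, for almost every $t$.

By Eq.~\eqref{err} and symmetry, it suffices to compute the error when only beam 1 is occupied. Then $q_1(t)=q_1(0)+2\Gamma t$ and the other coordinates are at rest. Let $E,E',E''$ be independent exponential variables of mean one. Each $q_j(0)$ has the law of $E/\alpha-E'/\beta$, so
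\[
\Pr\Big[\max_{j\ge2}q_j(0)>z\Big]\le\min(1,Ne^{-\alpha z})=\Pr\big[(\ln N+E'')/\alpha>z\big].
\]
Using $\beta\le\alpha$, we obtain
\[
\eps(t)\le\Pr\Big[\frac{\ln N+E''}{\alpha}+\frac{E'}\beta>2\Gamma t\Big]\le\Pr[E'+E''>m]=(1+m)e^{-m}.
\]

Finally, $\E[1-\max_jp_j(t)]\le\eps(t)$, and these errors are summable over the times $t=n/\Gamma$, $n=1,2,\dots$. The largest weight therefore tends to one almost surely along these times. Between two of them the remaining weights grow by at most a factor $e^2$, by Eq.~\eqref{speed}. So the leading beam eventually stops changing, and its weight tends to one. Beam $j$ wins with probability $\lim_t\E\,p_j(t)=p_j$, which completes the proof.

\medskip
\textbf{Time-to-collapse for two beams}. For the Stern-Gerlach experiment the optimum can be found exactly, with no assumption on what the pointer records.

\textit{Result 2. Every causal model with two beams satisfies}
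\begin{equation}\label{two}
\eps(t)\ge\min\big\{p_\uparrow,\;p_\downarrow,\;\sqrt{p_\uparrow p_\downarrow}\;e^{-\Gamma t}\big\}.
\end{equation}
\textit{A single recording model attains equality for all times and all initial weights when it displays the heavier beam. In particular,}
\begin{equation}\label{tau2}
\tau(2,\eps)=\tau_{\rm rec}(2,\eps)=\frac1\Gamma\ln\frac1{2\eps}.
\end{equation}

The bound comes from the fact that the mean weights must be conserved at intermediate times as well as at the end. Fix the display rule at time $t$, two labels $j\ne k$, and a time $s\in[0,t]$. Prepare weight $\eta$ in beam $j$ and $1-\eta$ in beam $k$. Equation \eqref{speed} bounds $p_j(s)$ from both ends of the interval:
\[
p_j(s)\le e^{2\Gamma(t-s)}p_j(t),\qquad p_j(s)\le e^{2\Gamma s}\eta .
\]
We use the first bound in the runs with $o\ne j$, and the second in those with $o=j$. By Eq.~\eqref{born},
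\[
\eta=\E\,p_j(s)\le e^{2\Gamma(t-s)}\,\eta\,P_j^t(o\ne j)+e^{2\Gamma s}\,\eta\,\big[\eta P_j^t(o=j)+(1-\eta)P_k^t(o=j)\big].
\]
The laws $P_j^t$ and $P_k^t$ do not depend on $\eta$. Dividing by $\eta$ and letting $\eta\to0$ gives
\begin{equation}\label{key}
1\le e^{2\Gamma(t-s)}P_j^t(o\ne j)+e^{2\Gamma s}P_k^t(o=j),\qquad0\le s\le t .
\end{equation}

We return to the given weights, labelled so that $p_j\ge p_k>0$. If $p_j/p_k\le e^{2\Gamma t}$, choose $s$ with $e^{2\Gamma(t-2s)}=p_j/p_k$ and multiply Eq.~\eqref{key} by $\sqrt{p_jp_k}\,e^{-\Gamma t}$. Its right side becomes $\eps(t)$. If $p_j/p_k>e^{2\Gamma t}$, choose $s=0$ and multiply by $p_k$, which gives $\eps(t)\ge p_k$. This proves Eq.~\eqref{two}.

For equality, use Eq.~\eqref{flow} with one coordinate, $f(q)=e^{-|q|}/2$ and $v_{\uparrow,\downarrow}=\pm\Gamma$. The ratio of the two amplitudes is multiplied by $\exp([q]_{-\Gamma t}^{\Gamma t})$. With $\braket{\sigma_z}=p_\uparrow(t)-p_\downarrow(t)$, the model reads
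\begin{equation}\label{best}
\dot q=\Gamma\braket{\sigma_z},\qquad
a_\uparrow-a_\downarrow=\begin{cases}\Gamma\,{\rm sgn}\,q,&|q|>\Gamma t,\\ \Gamma\braket{\sigma_z},&|q|\le\Gamma t,\end{cases}
\end{equation}
and it respects Eq.~\eqref{H}. Put $\theta=\frac12\ln(p_\downarrow/p_\uparrow)$. If $|\theta|\ge\Gamma t$, displaying the initially heavier beam gives error $\min(p_\uparrow,p_\downarrow)$. Otherwise the up beam is the heavier one exactly when $q>\theta$, and
\[
\eps(t)=\tfrac12p_\uparrow e^{\theta-\Gamma t}+\tfrac12p_\downarrow e^{-\theta-\Gamma t}=\sqrt{p_\uparrow p_\downarrow}\,e^{-\Gamma t}.
\]
This proves Result 2. For a balanced state the optimal polarization is $\E|\braket{\sigma_z}|=1-e^{-\Gamma t}$, whereas plain amplification gives $\tanh\Gamma t\simeq1-2e^{-2\Gamma t}$.

There is also a bound that does not involve the pointer. Consider a pure gain and nonnegative $c_\uparrow,c_\downarrow$. The off-diagonal element of the mean density matrix is $\E\sqrt{p_\uparrow(t)p_\downarrow(t)}$. If the mean density matrix evolves linearly, this is a quadratic form that vanishes on both axes. It therefore equals $V(t)\,c_\uparrow c_\downarrow$, where $V(t)$ is the visibility obtained on recombining balanced beams.

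\textit{Result 3. For every pure gain whose mean density matrix evolves linearly,}
\begin{equation}\label{vis}
V(t)\ge(1+\Gamma t)\,e^{-\Gamma t},
\end{equation}
\textit{with equality at all times for the model of Eq.~\eqref{best}.}

Indeed, $z=\sqrt{p_\uparrow(t)/p_\uparrow}$ obeys $|\dot z|\le\Gamma z$, $z\le e^{\Gamma t}$ and $\E z^2=1$. The last identity gives $\E[z\dot z]=0$, so for almost every $t$
\[
\frac d{dt}\E z+\Gamma\,\E z\ge e^{-\Gamma t}\,\E\big[z(\dot z+\Gamma z)\big]=\Gamma e^{-\Gamma t}.
\]
Integration yields $\E z\ge(1+\Gamma t)e^{-\Gamma t}$. For small $p_\uparrow$ we have $V=\E[z\sqrt{p_\downarrow(t)/p_\downarrow}]\ge(1-p_\uparrow e^{2\Gamma t})^{1/2}\,\E z$, and $p_\uparrow\to0$ gives Eq.~\eqref{vis}. For Eq.~\eqref{best}, $V=\int\sqrt{f(q-\Gamma t)f(q+\Gamma t)}\,dq=(1+\Gamma t)e^{-\Gamma t}$.

\medskip
\textbf{Time-to-collapse for many beams}. For general $N$ we compare every recording model with a Gaussian one. Below, $Z,Z_1,\dots,Z_N$ are independent standard normal variables, and $\Phi$ is their distribution function.

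\textit{Result 4. Every causal recording model, started with weights $b_j>0$, satisfies}
\begin{equation}\label{comp}
1-\eps(t)\le\E\max_j\,b_j\,e^{2\sqrt{\Gamma t}\,Z_j-2\Gamma t}.
\end{equation}

The right side is the mean largest weight in the white-noise collapse model \cite{Gisin84,GPR} with collapse operators $\hat\Pi_j$ and visibility $e^{-\Gamma t}$. A recording model of strength $\Gamma$ never gets ahead of it.

For the proof, let $\mu_s=\sum_jP_j^s$ and $w_j=dP_j^s/d\mu_s$. These functions of the reading do not depend on the initial state. For any positive initial weights $p_j$, Eq.~\eqref{born} and the recording property give
\begin{equation}\label{bayes}
p_j(s)=\frac{p_j\,w_j(R_s)}{\sum_kp_k\,w_k(R_s)}\qquad\text{almost surely.}
\end{equation}
By Eq.~\eqref{speed}, each ratio $w_j/w_k$ starts at one and changes by at most a factor $e^{2\Gamma\delta}$ in a time $\delta$. Since $\sum_jw_j=1$, for $s\le t$ the vector $w$ lies $\mu_s$-almost everywhere in a fixed compact subset of $(0,\infty)^N$.

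Let $h(w)$ be continuous, invariant under rescaling of $w$, and nonincreasing in each $w_j$ with $j\ne k$. Let $D_k$ multiply $w_k$ by $e^{2\Gamma\delta}$. In almost every run, $h(w)$ at time $s+\delta$ is at most $h(D_kw)$ at time $s$. The averages of these two quantities are linear in the initial weights, so we may let $p_k\to1$ and obtain
\begin{equation}\label{step}
\int h(w)\,dP_k^{s+\delta}\le\int h(D_kw)\,dP_k^s .
\end{equation}

Fix $T>t$ and define, for $0\le s\le t$,
\[
U(s,w)=\E\max_j\,b_jw_j\,e^{\sigma Z_j-\sigma^2/2},\qquad\sigma^2=4\Gamma(T-s).
\]
As a Gaussian convolution in the variables $\ln w_j$, this function is smooth and solves
\begin{equation}\label{heat}
\partial_sU+2\Gamma\sum_kw_k^2\,\partial_k^2U=0,
\end{equation}
where $\partial_k=\partial/\partial w_k$. It is homogeneous of degree one, so $U=\sum_kw_k\partial_kU$. Differentiating under the average and shifting $Z_k$ by $\sigma$ gives
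\begin{equation}\label{grad}
\partial_kU=b_k\,\E\prod_{j\ne k}\Phi\Big(Z+\sigma+\frac1\sigma\ln\frac{b_kw_k}{b_jw_j}\Big).
\end{equation}
Hence $\partial_kU$ is an admissible $h$ in Eq.~\eqref{step}. The quantity $I(s)=\int U(s,w)\,d\mu_s=\sum_k\int\partial_kU\,dP_k^s$ therefore obeys
\begin{align*}
I(s+\delta)&\le\int\sum_kw_k\,(\partial_kU)(s+\delta,D_kw)\,d\mu_s\\
&=I(s)+\delta\int\Big(\partial_sU+2\Gamma\sum_kw_k^2\partial_k^2U\Big)d\mu_s+O(\delta^2)=I(s)+O(\delta^2).
\end{align*}
The remainder is uniform in $s$, because $w$ stays in a compact set and $\mu_s$ has mass $N$. Summing over finer and finer partitions of $[0,t]$ shows that $I(t)\le I(0)=U(0,1,\dots,1)$. Jensen's inequality gives $U\ge\max_jb_jw_j$, and so
\[
1-\eps(t)=\sum_jb_jP_j^t(o=j)\le\int\max_jb_jw_j\,d\mu_t\le U(0,1,\dots,1).
\]
Letting $T\downarrow t$ proves Eq.~\eqref{comp}.

The bounded gains of Eq.~\eqref{model} reach this white-noise limit to leading order. Write $x=\ln N$, $y=\ln(1/\eps)$ and
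\begin{equation}\label{S}
S(x,y)=\begin{cases}x+y,&x\le y,\\[2pt] \frac12\big(\sqrt x+\sqrt y\big)^2,&x\ge y.\end{cases}
\end{equation}
This function is familiar from the error exponent of orthogonal signals in white Gaussian noise \cite{Gallager}.

\textit{Result 5. For all $N\ge2$ and $0<\eps\le1/10$,}
\begin{equation}\label{main}
\sqrt{S(x,y)}-\frac52\;\le\;\sqrt{\Gamma\,\tau_{\rm rec}(N,\eps)}\;\le\;\sqrt{S(x,y)}+1 .
\end{equation}
\textit{In particular, $\Gamma\tau_{\rm rec}/S\to1$ whenever $N/\eps\to\infty$.}

Both bounds use the fact that $\sqrt S$ is increasing in $\sqrt y$, with slope at most one. For the upper bound, take $m=(\sqrt y+1)^2$ in Eq.~\eqref{upper}. Since $\ln(1+m)\le\sqrt m$, we have $m-\ln(1+m)\ge y$, and the error is at most $\eps$. The choice $\beta=\min\{\frac12,\sqrt m/(\sqrt x+\sqrt m)\}$ gives $\Gamma t=S(x,m)$. Hence $\sqrt{\Gamma t}\le\sqrt{S(x,y)}+1$.

For the lower bound, Eqs.~\eqref{comp} and \eqref{grad} with $b_j=1/N$ give
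\begin{equation}\label{gauss}
\eps(t)\ge\Pr\Big[\max_{j\ge2}Z_j>Z_1+2\sqrt{\Gamma t}\Big].
\end{equation}
We estimate this with the following inequality, valid for every real $r$:
\[
\Pr[Z>r-1]\ge\Pr[|Z-r|<1]=e^{-r^2/2}\,\E\big[\mathbf 1_{|Z|<1}\cosh(rZ)\big]\ge\tfrac23e^{-r^2/2}.
\]
Split $y-2=y_1+y_2$ with $y_1,y_2\ge0$, and put $r_1=\sqrt{2y_1}$ and $r_2=\sqrt{2(x+y_2)}$. Using $N-1\ge N/2$, we find
\[
\Pr[Z_1<1-r_1]\ge\tfrac23e^{-y_1},\qquad
\Pr\Big[\max_{j\ge2}Z_j>r_2-1\Big]\ge1-\exp\big(-\tfrac13e^{-y_2}\big)\ge\tfrac14e^{-y_2}.
\]
These two events are independent. If $2\sqrt{\Gamma t}\le r_1+r_2-2$, together they imply the event in Eq.~\eqref{gauss}, and then $\eps(t)\ge e^2\eps/6>\eps$. We choose $y_2=0$ if $y-2\le x$, and $y_1=x+y_2$ otherwise. In both cases $r_1+r_2=2\sqrt{S(x,y-2)}$. Therefore
\[
\sqrt{\Gamma\tau_{\rm rec}}\ge\sqrt{S(x,y-2)}-1\ge\sqrt{S(x,y)}-\sqrt2-1,
\]
which completes the proof.

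A weaker bound holds for pointers that are not recording. Averaging Eq.~\eqref{key} over all pairs $j\ne k$ gives, for the balanced state, $1\le\eps(t)\,[e^{2\Gamma(t-s)}+e^{2\Gamma s}/(N-1)]$. If $\eps(t)<1/2$, the choice $s=t$ shows that $e^{2\Gamma t}>N-1$. The two terms can then be made equal with some $s\in[0,t]$, and so
\begin{equation}\label{coarse}
\frac1\Gamma\ln\frac{\sqrt{N-1}}{2\eps}\le\tau(N,\eps)\le\tau_{\rm rec}(N,\eps).
\end{equation}
The two sides agree to leading order when $x\ll y$ or $x\gg y$, and in particular for every fixed $N$ as $\eps\to0$. In between they differ asymptotically by at most a factor $3/2$, since $S\le\frac32(x/2+y)$. We have not determined $\tau$ in that range.

\medskip
\textbf{Discussion and final remarks}. We have shown that collapse by amplification, as proposed in Ref.~\cite{MR}, can be made exactly compatible with Born's rule and with the absence of signalling. Two conclusions follow:
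\begin{itemize}
\item neither white noise nor jumps are needed, since bounded gains and one state-independent random number per beam suffice;
\item causality slows the collapse. By Eqs.~\eqref{tau0} and \eqref{main}, $\tau_{\rm rec}/\tau_0$ tends to two when $\eps\to0$ with $N\le1/\eps$, and to one when $\ln N\gg\ln(1/\eps)$.
\end{itemize}

These results bear on the thought experiment of Ref.~\cite{MR}, in which the apparatus is tuned to favour one outcome. Any change in the mean weights violates Eq.~\eqref{born}. Excessive speed violates causality too, even when the final frequencies are correct. For example, a causal Hatano-Nelson apparatus needs at least the time $\hbar\ln(1/2\eps)/[4|\gamma_0|\sinh(\max|g|)]$, however $g$ is modulated. We attain the optimum with gains, and do not claim that non-reciprocal hopping alone can attain it.

The extension to entangled pairs suggested in Ref.~\cite{MR} follows from Eq.~\eqref{instr}. Reading the sign of $q$ in Eq.~\eqref{best} implements the measurement with effects $\frac12[1\pm(1-e^{-\Gamma t})\sigma_z]$. Two such devices, acting on a singlet in either order along the usual axes, give the Clauser-Horne-Shimony-Holt value $2\sqrt2\,(1-e^{-\Gamma t})^2$.

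The rule that a recording pointer is read only once cannot be dropped. If $R_t$ included all earlier readings, Eq.~\eqref{born} would make $p_j(t)$ a martingale. Its increments over $n$ equal steps would be orthogonal, giving $\E[p_j(t)-p_j]^2\le n(2\Gamma t/n)^2\to0$, and no collapse would occur. A permanent record of the result is nevertheless allowed: the device can run for a set time, switch off, and keep its final reading.

Finally, the models do not explain why the apparatus should respond to the squared amplitudes $p_j(t)$, which is an input in Eq.~\eqref{model}. Their observable statistics are those of an ordinary quantum measurement of finite resolution. Finding a microscopic origin for the disturbance remains open, and any causal proposal of bounded strength will be subject to Eq.~\eqref{two}.

\end{document}
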